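\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{{\cal Q}}
\newcommand{\K}{{\cal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\title{Efficient Estimation of Pathwise Differentiable Target Parameters with the Cross-Validated Highly Adaptive Lasso, Without Undersmoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider plug-in estimation of pathwise differentiable target parameters with the highly adaptive lasso minimum loss estimator (HAL-MLE). Existing efficiency theorems call for undersmoothing, that is, for a larger $L_1$-norm than the one chosen by cross-validation. We show that this is generically unnecessary. In every dimension, and for regression, density and hazard losses, the Spline-HAL-MLE of order at least one, tuned by ordinary $V$-fold cross-validation, is asymptotically efficient. This holds simultaneously for all target parameters whose gradient is represented by a function with square integrable mixed first derivatives. The order may be cross-validated too. The only new condition is that the true function is not too close to a polynomial near one face of its domain, which holds on an open and dense set of smooth functions. Nothing is assumed about the selected basis functions.

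For the zero-order HAL-MLE we give sufficient conditions in every dimension and a necessary and sufficient condition in univariate regression. There, cross-validation fails to be efficient exactly when the true function is flat at the right end point and at each of its turning points. We apply the results to the treatment specific mean and to the integral of the square of a density.
\end{abstract}

\section{Introduction}
Suppose that a regression function, density or hazard has been estimated from $n$ independent and identically distributed observations, with the tuning parameters chosen by cross-validation. One would like to obtain efficient estimators of its smooth features by substitution. This is the plug-in property of Bickel and Ritov (2003). It is not expected to hold in general, since cross-validation balances bias against variance for the whole function, and the remaining bias of a smooth feature may be of order $n^{-1/2}$ or larger. Rice (1986) gave a classical example with smoothing splines. The usual remedies are to target the fit at one parameter or to undersmooth it.

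The HAL-MLE (Benkeser and van der Laan, 2016; van der Laan, 2017) is a lasso over tensor products of splines, and it converges faster than $n^{-1/4}$ in every dimension. Van der Laan, Benkeser and Cai (2019) showed that its plug-in estimators are efficient if the $L_1$-norm is increased until the fit contains a sparsely supported basis function, and if the selected basis functions approximate the gradient well enough. Their condition leaves a constant unspecified, and they asked for a practical selector that works for many target parameters at once. Qiu, Luedtke and Carone (2021) proved efficiency when the $L_1$-bound exceeds the norm of the true function plus the norm of the gradient, and reported that such undersmoothing appears to be necessary. Ertefaie, Hejazi and van der Laan (2023) use undersmoothing for inverse probability weighting. Van der Laan (2023) and Hou et al.\ (2026) study higher order splines through the data dependent working model selected by the lasso. The former obtains asymptotic linearity under conditions on that model, and again arranges efficiency by undersmoothing. We know of no efficiency theorem for the cross-validated HAL-MLE under conditions on the data distribution alone.

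This article provides such theorems. The first result is that for splines of order $m\geq1$, {\em any} selector that attains the optimal rate of convergence already undersmooths enough, provided that the true function satisfies a generic edge condition. In particular this holds for cross-validation, also when the order is cross-validated. The second result concerns the zero-order HAL-MLE. We prove its efficiency under several explicit conditions in general dimension, and we characterize efficiency exactly in univariate regression. The characterization shows that some condition on the true function is unavoidable.

The mechanism is as follows. All basis functions in a lasso fit have the same absolute empirical score, and this value bounds the score of every other basis function. An accurate fit must place a knot close to the edge of the domain, since otherwise it would be a polynomial there. The corresponding basis function has a small norm, and hence a small score. So accuracy itself supplies the sparse basis function that van der Laan, Benkeser and Cai (2019) enforce by undersmoothing. Up to logarithms, the resulting bound on the scores is $n^{-\{(2m+2)/(2m+3)\}^2}$. The exponent is $16/25$ for $m=1$ but only $4/9$ for $m=0$, which is why order zero needs further arguments.

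Section \ref{s2} defines the estimator. Section \ref{s3} presents the main efficiency theorem, and Section \ref{s4} treats order zero. Sections \ref{s5} and \ref{s6} contain the two examples, and Section \ref{s7} discusses what remains open. The proofs are in the Appendix.

\section{Defining the functional estimation problem and the cross-validated HAL-MLE}\label{s2}

\subsection{Functional estimation problem}
Let $O_1,\ldots,O_n$ be independent with distribution $P_0$ and empirical measure $P_n$, and write $Pf=\int f\,dP$. Each observation $O$ determines a nonnegative measure $\mu_O$ and a signed measure $\nu_O$ on $[0,1]^d$. We consider the loss
\[
L(Q)(O)=\int b(Q)\,d\mu_O-\int Q\,d\nu_O,\qquad b\in C^3(\mathbb R),\quad b''>0.
\]
{\bf Standing assumptions:} The total masses of $\mu_O$ and $|\nu_O|$ are bounded by a constant $K$. For a function $w$ with $0<w\leq K$ almost everywhere, the mean measures satisfy
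\[
E\mu_O=w\,dx,\qquad E|\nu_O|\leq Kw\,dx,\qquad E\nu_O=b'(Q_0)w\,dx.
\]
The true function $Q_0$ is cadlag with finite sectional variation norm.

{\bf Examples of losses:} For regression of a bounded $Y$ on $X$ among the units with $A=1$, take $\mu_O=A\delta_X$, $\nu_O=AY\delta_X$, and $b(q)=q^2/2$ or $b(q)=\log(1+e^q)$. For a log-density, take $\mu_O=dx$, $\nu_O=\delta_O$ and $b=\exp$. For a conditional log-hazard with right censored data $(\tilde T,\Delta,W)$, take $\mu_O=I(t\leq\tilde T)dt\times\delta_W$, $\nu_O=\Delta\delta_{(\tilde T,W)}$ and $b=\exp$.

{\bf Scores:} Put $\|f\|^2=\int f^2w\,dx$ and
\[
S_g(Q)(O)=-\frac{d}{dt}L(Q+tg)(O)\Big|_{t=0}=\int g\,d\nu_O-\int g\,b'(Q)\,d\mu_O.
\]
For uniformly bounded $Q$ we have
\begin{equation}\label{basic}
P_0L(Q)-P_0L(Q_0)\asymp\|Q-Q_0\|^2,\qquad |P_0S_g(Q)|\lesssim\|g\|\,\|Q-Q_0\|.
\end{equation}
For random quantities, $\lesssim$ means that the inequality holds with a nonrandom constant, with probability tending to one. The constants $K$ and $c>0$ may change between displays.

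\subsection{Spline smoothness classes}
The univariate basis of order $m$ consists of $x^k/k!$ for $0\leq k\leq m$, and $(x-u)^mI(x\geq u)/m!$ for knots $0<u<1$. Let $\phi_i$, $i\in{\cal J}^m$, be all $d$-fold tensor products of these functions, as in van der Laan (2023). If $Q=\int\phi_i\,d\beta(i)$ for a finite signed measure $\beta$, then Taylor's formula shows that $Q$ determines $\beta$. The $m$-th order sectional variation norm is $N_m(Q)=\|\beta\|_1$, and $\|Q\|_\infty\leq N_0(Q)\leq N_m(Q)$. The class $\Q^m(C)=\{Q:N_m(Q)\leq C\}$ is compact for $\|\cdot\|$, since it is $C$ times the closed convex hull of the compact set $\{\pm\phi_i\}\cup\{0\}$.

Let $H^k$ be the mixed Sobolev space of functions whose derivatives of order at most $k$ in each coordinate lie in $L^2(dx)$. By Taylor's formula, $N_m(g)\lesssim\|g\|_{H^{m+1}}$. We write
\[
\eps_m=n^{-(m+1)/(2m+3)}(\log n)^\kappa,
\]
where $\kappa$ is any fixed constant large enough for Lemma \ref{emp} below.

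\subsection{Definition of the cross-validated Spline-HAL-MLE}
Fix a finite set $\K$ of orders and upper bounds $C_m^u$, $m\in\K$. For $\theta=(m,C,\lambda)$ with $C\leq C^u_m$ and $\lambda\geq0$, define
\[
\hat Q_\theta(P)\in\arg\min_{Q\in\Q^m(C)}\{PL(Q)+\lambda N_m(Q)\}.
\]
Taking $\lambda=0$ gives the constrained HAL-MLE, and taking $C=C_m^u$ gives the penalized one. The minimum is attained if $m\geq1$, and for regression losses. For $m=0$ with density or hazard losses it may not be (Munch et al., 2024), and statements about order zero presuppose that it is.

The library $\Theta_n$ is a nonrandom set of such triples, of size at most polynomial in $n$. For each $m\in\K$ it contains some $(m,C_m^u,\lambda)$ with $\lambda\leq n^{-(2m+2)/(2m+3)}$. Split the sample into a fixed number $V\geq2$ of nearly equal folds, with training measures $P^0_{n,v}$ and validation measures $P^1_{n,v}$. The cross-validated HAL-MLE is
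\[
Q_n=\hat Q_{\theta_n}(P_n),\qquad \theta_n=(m_n,C_n,\lambda_n)\in\arg\min_{\theta\in\Theta_n}\sum_{v=1}^VP^1_{n,v}L(\hat Q_\theta(P^0_{n,v})).
\]
We call an order $m\in\K$ {\em admissible} if $Q_0\in\Q^m(C^u_m)$.

\section{Efficiency of the cross-validated Spline-HAL-MLE}\label{s3}

\subsection{Defining the efficient estimation problem}
We consider target parameters that satisfy, for uniformly bounded $Q$,
\[
\Psi(Q)-\Psi(Q_0)=\int g\{b'(Q)-b'(Q_0)\}w\,dx+O(\|Q-Q_0\|^2).
\]
The function $g$ represents the gradient $S_g(Q_0)$, which is the canonical gradient when the model is locally nonparametric. We say that $Q_n$ is {\em efficient over a class} ${\cal G}$ if $\|Q_n-Q_0\|=o_P(n^{-1/4})$ and
\[
\sup_{g\in{\cal G}}\Big|\int g\{b'(Q_n)-b'(Q_0)\}w\,dx-P_nS_g(Q_0)\Big|=o_P(n^{-1/2}).
\]
In that case $\Psi(Q_n)$ is asymptotically linear with influence curve $S_g(Q_0)$ whenever $g$ is in the span of ${\cal G}$. It is then regular and efficient in the nonparametric model (Bickel et al., 1993).

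{\bf Maximal score:} For a fit $Q_n$ of order $m$, put
\[
\Lambda_n=\sup_{i\in{\cal J}^m}|P_nS_{\phi_i}(Q_n)|.
\]
Every selected basis function attains this supremum (Lemma \ref{kkt}). The global undersmoothing condition of van der Laan, Benkeser and Cai (2019) therefore reads $\Lambda_n=o_P(n^{-1/2})$. It is also necessary.

\begin{lemma}\label{reduction}
Let $Q_n$ be a HAL-MLE of order $m$, with arbitrary data dependent tuning, such that $\|Q_n-Q_0\|=o_P(n^{-1/4})$. Uniformly over $g\in\Q^0(K)$,
\begin{equation}\label{expansion}
\int g\{b'(Q_n)-b'(Q_0)\}w\,dx=P_nS_g(Q_0)-P_nS_g(Q_n)+o_P(n^{-1/2}).
\end{equation}
If $\Lambda_n=o_P(n^{-1/2})$, then $Q_n$ is efficient over $\Q^m(1)$. Conversely, if $Q_0\neq0$, then efficiency for the single function $g=Q_0$ implies $\Lambda_n=o_P(n^{-1/2})$.
\end{lemma}

\subsection{An accurate HAL-MLE solves the score equations}
Fix a coordinate $j$ and define
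\[
D_m(h)=\inf_p\|(Q_0-p)I(x_j>1-h)\|,
\]
where $p$ ranges over the polynomials of degree at most $m$ in $x_j$, with coefficients that are arbitrary functions of the other coordinates.

{\bf Edge condition $(E_m)$:} For some $j$ and some $c>0$, we have $D_m(h)\geq ch^{m+3/2}$ for all small $h$.

{\bf Remark: Understanding the edge condition.} Suppose that near one point of a face $\{x_j=1\}$, the derivative $\partial_j^{m+1}Q_0$ is continuous and nonzero, and $w$ is bounded away from zero. Then $(E_m)$ holds. To see this, take the $(m+1)$-th difference in $x_j$ with step $h/(4m+4)$, starting from $x_j\in(1-h,1-3h/4)$. It annihilates $p$, while on $Q_0$ it has size at least $ch^{m+1}$. Squaring and integrating gives the claim. So if $w$ is bounded below, a smooth $Q_0$ can violate $(E_m)$ only if $\partial_j^{m+1}Q_0$ vanishes on the whole face $\{x_j=1\}$ for every $j$. In particular, the condition holds on an open and dense set of smooth functions.

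\begin{theorem}\label{thscore}
Let $m\geq1$ and assume $(E_m)$. Let $Q_n$ be a HAL-MLE of order $m$, with arbitrary data dependent tuning, such that $\|Q_n-Q_0\|\lesssim\eps_m$. Then
\[
\Lambda_n\lesssim\eps_m^{(4m+4)/(2m+3)}=o(n^{-1/2}),
\]
and $Q_n$ is efficient over the unit ball of $H^1$.
\end{theorem}
The class of gradients does not shrink as $m$ grows: one mixed derivative suffices for every order.

\subsection{Efficiency with the cross-validation selector}
\begin{theorem}\label{thmain}
Let $d\geq1$, and let $Q_n$ be the cross-validated HAL-MLE.

{\bf Assumptions:}
\begin{itemize}
\item Some order $m\geq1$ in $\K$ is admissible.
\item $(E_m)$ holds for each admissible $m$.
\item If $0\in\K$, then $N_0(Q_0)<C_0^u$, and the candidates of order zero have the penalized form $(0,C_0^u,\lambda)$.
\end{itemize}
Then $\Lambda_n=o_P(n^{-1/2})$, and $Q_n$ is efficient over the unit ball of $H^1$.
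\end{theorem}
This covers a single order $m\geq1$ as well as the smoothness adaptive estimator. Cross-validation is thus itself a selector that serves all these target parameters at once, with no constant to choose.

In practice the knots are often restricted to the observations. The result survives this restriction.

\begin{corollary}\label{knots}
Consider a regression loss with a density of $X$ that is bounded away from zero, and let $0\notin\K$. In all fits, use only the $\phi_i$ whose knots are coordinates of a single observation $X_l$, $l\leq n$ (including those without knots). Assume that some order is admissible, and that each admissible $m$ satisfies $(E_m)$, $Q_0\in H^{m+1}$ and $N_m(Q_0)<C_m^u$. Then the cross-validated HAL-MLE is efficient for each fixed $g\in H^1$.
\end{corollary}

\section{Efficiency of the cross-validated zero-order HAL-MLE}\label{s4}
In this section $\K=\{0\}$. Efficiency now extends to all $g$ of finite sectional variation norm, including functions with jumps.

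\subsection{General dimension}
\begin{theorem}\label{thzero}
Let $Q_0\in\Q^0(C_0^u)$. The cross-validated HAL-MLE is efficient over $\Q^0(1)$ under each of the following conditions.
\begin{itemize}
\item[(a)] {\bf One thin tail.} For some $j$ and some $a>1$, $w\leq K(1-x_j)^a$. Near one point of the face $\{x_j=1\}$, $w\geq c(1-x_j)^a$, and $\partial_jQ_0$ is continuous and nonzero.
\item[(b)] {\bf One sign change.} We have $d\geq3$. Near an interior point $x^0$, $w$ is bounded away from zero and $q=\partial_1\cdots\partial_dQ_0$ is of class $C^d$. Moreover, $q(x^0)=0$ and $\partial_jq(x^0)\neq0$ for all $j$.
\item[(c)] {\bf Almost every function.} The function $w$ is bounded away from zero, and $Q_0=Q+t(1-x_1)^{1/4}$. Here $Q$ is any function with $N_0(Q)<\infty$, and $t$ lies outside a Lebesgue null set that depends only on $Q$.
\end{itemize}
\end{theorem}
By (c), the exceptional functions meet every line in one fixed direction in a null set. This is a statement about the whole model, and it gives no information about its smooth members.

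\subsection{A necessary and sufficient condition in dimension one}
Consider least squares regression of a bounded $Y$ on a uniform $X\in[0,1]$, with $\mathrm{Var}(Y\mid X)\geq\sigma^2>0$. The quantile transformation reduces any continuous covariate to this case. As usual, we take the minimizer whose knots are among the observations other than the smallest, and we regard the intercept as a knot at $0$. Let
\[
\Theta_n=\{(0,C_0^u,2^{-k}):1\leq2^k\leq n\}.
\]
Write $Q_0(x)=\beta_0([0,x])$. Let $T^+,T^-\subset[0,1]$ be the closed supports of the positive and negative parts of $\beta_0$.

\begin{theorem}\label{thone}
Assume $0<N_0(Q_0)<C_0^u$.
\begin{itemize}
\item[(i)] If $T^+$, $T^-$ and $\{1\}$ are not pairwise disjoint, then $\lambda_n=o_P(n^{-1/2})$ and $Q_n$ is efficient over $\Q^0(1)$.
\item[(ii)] If they are pairwise disjoint, then $n^{1/2}\lambda_n$ is bounded away from zero in probability, and $Q_n$ is not efficient for the parameter $\int Q^2dx$.
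\end{itemize}
\end{theorem}
Thus every strictly monotone function and every nonconstant real analytic function falls under (i), and every nonzero step function falls under (ii). Disjointness of the three sets is, in this problem, the source condition of Burger and Osher (2004). Cross-validation needs help exactly when that condition holds.

\section{Example: HAL-MLE of the treatment specific mean}\label{s5}
{\bf Data and target parameter:} Let $O=(W,A,Y)$, where $A$ and $Y$ are binary and $W\in[0,1]^d$ has a bounded positive density $p_W$. Let $\bar G_0(W)=P_0(A=1\mid W)\geq\delta>0$ and $\bar Q_0(W)=E_0(Y\mid A=1,W)$. The target is $\psi_0=E_0\bar Q_0(W)$. We fit $Q_0=\mathrm{logit}\,\bar Q_0$ with the logistic loss, so that $w=\bar G_0p_W$, and we put $\psi_n=P_n\,\mathrm{expit}(Q_n)$.

{\bf Application of Theorem \ref{thmain}:} The functions $\mathrm{expit}(Q)$, $Q\in\Q^0(K)$, form a Donsker class. Hence, with $g=1/\bar G_0$,
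\[
\psi_n-\psi_0=(P_n-P_0)\bar Q_0+\int g\{b'(Q_n)-b'(Q_0)\}w\,dx+o_P(n^{-1/2}).
\]
Under the assumptions of Theorem \ref{thmain}, and if $1/\bar G_0\in H^1$, we obtain
\[
\psi_n-\psi_0=P_n\Big\{\frac{A}{\bar G_0}(Y-\bar Q_0)+\bar Q_0-\psi_0\Big\}+o_P(n^{-1/2}).
\]
So the average of the cross-validated predictions is efficient, although the propensity score is never estimated. Under Theorem \ref{thzero}, it suffices that $1/\bar G_0$ has finite sectional variation norm.

\section{Example: HAL-MLE for the integral of the square of the density}\label{s6}
Let $O$ have density $p_0=e^{Q_0}$ on $[0,1]^d$. Use the log-density loss with orders $m\geq1$, and put $p_n=e^{Q_n}$. For the target $\int p^2dx$ we have $g=2p_0$. If an order $m\geq1$ is admissible, then the mixed first derivatives of $Q_0$, and hence those of $p_0$, are bounded. So $g\in H^1$ automatically, and under the assumptions of Theorem \ref{thmain},
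\[
\int p_n^2dx-\int p_0^2dx=2(P_n-P_0)p_0+o_P(n^{-1/2}).
\]
Taking $g=1$ gives $\int p_ndx=1+o_P(n^{-1/2})$, so the same expansion holds after normalizing $p_n$.

\section{Discussion}\label{s7}
We have shown that one cross-validated HAL-MLE can estimate a function at its usual rate and also estimate a large class of its smooth features efficiently. The failures in Theorem \ref{thone} occur at functions that have plateaus wherever the penalty would otherwise cause a visible bias.

The results are asymptotic and pointwise in $P_0$, and the bounds decay slowly. For $m=1$ the bound on $n^{1/2}\Lambda_n$ is $n^{-7/50}$ up to logarithms. Undersmoothing or targeting can therefore still help at realistic sample sizes, as in the simulations cited in the Introduction, and near functions that violate the edge condition.

Two questions remain open. First, we have not settled the zero-order estimator, used on its own, for general smooth $Q_0$ when $d\geq2$ and $w$ is bounded below. The missing cases include $d=2$ and mixed derivatives of constant sign. Second, for $m\geq1$ our class $H^1$ does not contain gradients with jumps.

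\section*{References}
\small
\begin{description}\setlength{\itemsep}{0pt}
\item Benkeser, D. and van der Laan, M. J. (2016). The highly adaptive lasso estimator. {\em IEEE Conference on Data Science and Advanced Analytics}, 689--696.
\item Bibaut, A. F. and van der Laan, M. J. (2019). Fast rates for empirical risk minimization over c\`adl\`ag functions with bounded sectional variation norm. arXiv:1907.09244.
\item Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993). {\em Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press.
\item Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. {\em Ann. Statist.} 31, 1033--1053.
\item Burger, M. and Osher, S. (2004). Convergence rates of convex variational regularization. {\em Inverse Problems} 20, 1411--1421.
\item Ertefaie, A., Hejazi, N. S. and van der Laan, M. J. (2023). Nonparametric inverse probability weighted estimators based on the highly adaptive lasso. {\em Biometrics} 79, 1029--1041.
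\item Friedman, J., Hastie, T., H\"ofling, H. and Tibshirani, R. (2007). Pathwise coordinate optimization. {\em Ann. Appl. Statist.} 1, 302--332.
\item Gao, F. (2013). Bracketing entropy of high dimensional distributions. {\em High Dimensional Probability VI}, 3--17.
\item Hou, Y., Zhao, Z., Li, Y. and van der Laan, M. J. (2026). HAL-MLE log-splines density estimation (Part I: Univariate). arXiv:2602.16259.
\item Lions, J.-L. and Magenes, E. (1972). {\em Non-Homogeneous Boundary Value Problems and Applications I}. Springer.
\item Munch, A., Gerds, T. A., van der Laan, M. J. and Rytgaard, H. C. W. (2024). Estimating conditional hazard functions and densities with the highly-adaptive lasso. arXiv:2404.11083.
\item Qiu, H., Luedtke, A. and Carone, M. (2021). Universal sieve-based strategies for efficient estimation using machine learning tools. {\em Bernoulli} 27, 2300--2336.
\item Rice, J. (1986). Convergence rates for partially splined models. {\em Statist. Probab. Lett.} 4, 203--208.
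\item van der Laan, M. J. (2017). A generally efficient targeted minimum loss based estimator based on the highly adaptive lasso. {\em Int. J. Biostat.} 13(2).
\item van der Laan, M. J. (2023). Higher order spline highly adaptive lasso estimators of functional parameters. arXiv:2301.13354.
\item van der Laan, M. J., Benkeser, D. and Cai, W. (2019). Efficient estimation of pathwise differentiable target parameters with the undersmoothed highly adaptive lasso. arXiv:1908.05607; {\em Int. J. Biostat.} 19 (2023), 261--289.
\item van der Laan, M. J. and Dudoit, S. (2003). Unified cross-validation methodology for selection among estimators. Working Paper 130, Division of Biostatistics, U.C. Berkeley.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\em Weak Convergence and Empirical Processes}. Springer.
\end{description}
\normalsize

\appendix
\section*{Appendix}

\section{Rate of convergence of the cross-validated HAL-MLE}
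The arguments in this section are standard. We include them because we need the bounds uniformly over the tuning parameters.

\begin{lemma}\label{emp}
Fix $m$ and $C$, and let $P$ be the full, a training or a validation empirical measure. If $\kappa$ is large enough, then with probability tending to one, for all $Q,Q',g\in\Q^m(C)$,
\[
|(P-P_0)\{L(Q)-L(Q')\}|\leq\eps_m(\|Q-Q'\|+\eps_m),\qquad|(P-P_0)S_g(Q)|\leq\eps_m(\|g\|+\eps_m).
\]
Moreover, $\{S_g(Q):Q,g\in\Q^0(C)\}$ is a Donsker class, and on it $(Q,g)\mapsto S_g(Q)$ is Lipschitz from $\|\cdot\|$ to $L^2(P_0)$.
\end{lemma}
{\bf Proof:} We first show that the bracketing entropy of $\Q^m(C)$ for $\|\cdot\|$ at small scales $\eta$ is at most $K\eta^{-1/(m+1)}\log^K(1/\eta)$. For $m=0$ the bound $K\eta^{-1}\log^{2(d-1)}(1/\eta)$ is Proposition 2 of Bibaut and van der Laan (2019), which rests on Gao (2013); for $d=1$ it is classical.

Let $m\geq1$. Let $\Pi_k$ be the $L^2$-projection on piecewise polynomials of degree $m$ on the dyadic intervals of length $2^{-k}$, and put $\Pi_{-1}=0$. For a univariate basis function $\phi$, the function $(\Pi_k-\Pi_{k-1})\phi$ is supported on at most two such intervals and is bounded by $K2^{-mk}$. Taking tensor products, every $Q\in\Q^m(C)$ is a uniformly convergent sum $\sum_{k\in\mathbb N_0^d}Q_k$. Here $Q_k$ is a piecewise polynomial on $2^{|k|}$ cells, and its suprema over the cells sum to at most $K2^{-m|k|}$.

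Discard the terms with $|k|>\ell$, where $\ell\asymp\log(1/\eta)$, and put $\eta'=\eta/(\ell+1)^d$. In each remaining term, discard the cells with supremum below $\eta'$. At most $K\min(2^{|k|},2^{-m|k|}/\eta')\leq K\eta'^{-1/(m+1)}$ cells remain. Each is described to accuracy $\eta'$ by $O(\ell)$ bits. This proves the entropy bound, even in the supremum norm.

On bounded sets, the increments of $L(Q)$ and $S_g(Q)$ are at most $K\int(|Q-Q'|+|g-g'|)\,d(\mu_O+|\nu_O|)$. By the Cauchy--Schwarz inequality, this has $L^2(P_0)$-norm at most $K(\|Q-Q'\|+\|g-g'\|)$. So the loss and score classes inherit the entropy bound, which gives the last assertion.

For $\delta\geq\eps_m$ the entropy integral satisfies $J(\delta)\lesssim\delta^{1-1/(2m+2)}\log^Kn$. For large $\kappa$ this is at most $n^{1/2}\delta\eps_m/\log^2n$. By Lemma 3.4.2 of van der Vaart and Wellner (1996), the expected supremum over $\|Q-Q'\|\leq\delta$, or over $\|g\|\leq\delta$, is
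\[
\lesssim n^{-1/2}J(\delta)+J(\delta)^2/(n\delta^2)\lesssim\delta\eps_m/\log^2n.
\]
Markov's inequality and a union bound over $O(\log n)$ dyadic values of $\delta$ complete the proof. $\Box$

\begin{lemma}\label{cv}
(i) Let $Q'$ and $Q''$ minimize $PL+\lambda N_m$ over the same convex subset of $\Q^m(C^u_m)$, for two choices of $P$ among $P_0$, $P_n$ and the $P^0_{n,v}$. Then $\|Q'-Q''\|\lesssim\eps_m$, uniformly in $\lambda$ and in the subset.

(ii) Suppose that some order is admissible, and let $m_0$ be the largest one. Then $m_n$ is admissible with probability tending to one, and
\[
\max_v\|\hat Q_{\theta_n}(P^0_{n,v})-Q_0\|\lesssim\eps_{m_0},\qquad\|Q_n-Q_0\|\lesssim\eps_{m_n}.
\]
\end{lemma}
{\bf Proof:} (i) Let $F=P_0L+\lambda N_m$ and $\bar Q=(Q'+Q'')/2$. Strong convexity gives $F(Q')+F(Q'')-2F(\bar Q)\geq c\|Q'-Q''\|^2$. By optimality and Lemma \ref{emp}, both $F(Q')-F(\bar Q)$ and $F(Q'')-F(\bar Q)$ are at most $\eps_m(\|Q'-Q''\|+\eps_m)$.

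(ii) This is the oracle argument of van der Laan and Dudoit (2003). Put $e_{\theta,v}=\hat Q_\theta(P^0_{n,v})-Q_0$, and take $\theta^*=(m_0,C^u_{m_0},\lambda)\in\Theta_n$ with $\lambda\leq\eps_{m_0}^2$. Comparing the objective at the fit and at $Q_0$ gives
\[
c\|e_{\theta^*,v}\|^2\leq\lambda C^u_{m_0}+\eps_{m_0}(\|e_{\theta^*,v}\|+\eps_{m_0}),
\]
so $\|e_{\theta^*,v}\|\lesssim\eps_{m_0}$. Bernstein's inequality, given the training sample, and a union bound yield for all $\theta$ and $v$
\[
|(P^1_{n,v}-P_0)\{L(Q_0+e_{\theta,v})-L(Q_0)\}|\lesssim\|e_{\theta,v}\|(\log n/n)^{1/2}+\log n/n.
\]
With (\ref{basic}) and the definition of $\theta_n$, this gives $\sum_v\|e_{\theta_n,v}\|^2\lesssim\eps_{m_0}^2$. By compactness, the class of an inadmissible order is at a positive distance from $Q_0$, so $m_n$ is admissible. In particular $m_n\leq m_0$, and (i) gives the bound for $Q_n$. $\Box$

\section{Proofs for Section \ref{section3proofs}}
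\makeatletter\def\@currentlabel{3}\makeatother\label{section3proofs}
The next lemma collects the optimality conditions of the lasso.

\begin{lemma}\label{kkt}
Let $Q=\hat Q_\theta(P)=\int\phi_i\,d\beta(i)$ and $\Lambda=\sup_i|PS_{\phi_i}(Q)|$.
\begin{itemize}
\item[(i)] We have $|PS_g(Q)|\leq\Lambda N_m(g)$ and $PS_Q(Q)=\Lambda N_m(Q)$. For $|\beta|$-almost every $i$, $PS_{\phi_i}(Q)=\Lambda\sign\beta(i)$. Also, $Q$ minimizes $PL+\Lambda N_m$ without constraint.
\item[(ii)] If $N_m(Q)<C$, then $\Lambda\leq\lambda$. If $Q\neq0$, then $\Lambda\geq\lambda$.
\item[(iii)] If $m=0$, $P$ is empirical and $N_0(Q)=C_0^u>N_0(Q_0)$, then $\Lambda\lesssim\eps_0^2$.
\end{itemize}
\end{lemma}
{\bf Proof:} The first inequality follows from linearity in $g$. Since $Q$ minimizes $PL$ over $\Q^m(N_m(Q))$, we have $PS_{Q'}(Q)\leq PS_Q(Q)$ for all $Q'$ in that class. The supremum over $Q'$ gives $\Lambda N_m(Q)\leq PS_Q(Q)$. Hence equality holds, which forces the sign relation. By convexity,
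\[
PL(Q')\geq PL(Q)-PS_{Q'-Q}(Q)\geq PL(Q)+\Lambda N_m(Q)-\Lambda N_m(Q')
\]
for every $Q'$. For (ii), use the perturbations $Q\pm t\phi_i$ and $(1-t)Q$. For (iii), put $e=Q-Q_0$. By (i) and Lemma \ref{emp},
\[
\Lambda\{C_0^u-N_0(Q_0)\}\leq PS_e(Q)\leq-c\|e\|^2+\eps_0(\|e\|+\eps_0)\lesssim\eps_0^2.\quad\Box
\]

{\bf Proof of Lemma \ref{reduction}:} The left side of (\ref{expansion}) equals
\[
-P_0S_g(Q_n)=(P_n-P_0)S_g(Q_n)-P_nS_g(Q_n).
\]
Asymptotic equicontinuity and $P_0S_g(Q_0)=0$ give (\ref{expansion}). Sufficiency follows from Lemma \ref{kkt}(i). For the converse, put $e=Q_n-Q_0$. By (\ref{basic}) and equicontinuity, $P_nS_e(Q_n)=o_P(n^{-1/2})$. Hence
\[
P_nS_{Q_0}(Q_n)=\Lambda_nN_m(Q_n)+o_P(n^{-1/2}).
\]
Finally, $N_m(Q_n)\gtrsim\|Q_n\|\to_p\|Q_0\|>0$. $\Box$

\begin{lemma}\label{edge}
Let $h\to0$ and $r$ be nonrandom sequences with $r<D_m(h)$, and put $W(h)=\int I(x_j>1-h)w\,dx$. Let $P$ be the full or a training empirical measure. Uniformly over the fits $Q=\hat Q_\theta(P)$ of order $m$ with $\|Q-Q_0\|\leq r$, we have $Q\neq0$ and
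\[
\Lambda\leq h^m\{KrW(h)^{1/2}+o_P(n^{-1/2})\}.
\]
\end{lemma}
{\bf Proof:} Suppose that $\beta$ gives no mass to the basis functions with a knot $u_j>1-h$. Then $Q$ is a polynomial of degree at most $m$ in $x_j$ on $\{x_j>1-h\}$, which contradicts $r<D_m(h)$. So $Q\neq0$, and by Lemma \ref{kkt}(i) some $\phi$ with such a knot satisfies $|PS_\phi(Q)|=\Lambda$. The function $g=\phi/h^m$ has $N_0(g)\leq1$ and $\|g\|\leq W(h)^{1/2}\to0$. By (\ref{basic}), $|P_0S_g(Q)|\leq KrW(h)^{1/2}$. By equicontinuity, $(P-P_0)S_g(Q)=o_P(n^{-1/2})$. $\Box$

{\bf Proof of Theorem \ref{thscore}:} Write $\eps=\eps_m$. By $(E_m)$, Lemma \ref{edge} applies with $r\asymp\eps$ and $h=K\eps^{2/(2m+3)}$ for a large $K$, and $W(h)\lesssim h$. Since $(2m+2)(2m+4)<(2m+3)^2$, we have $\eps h^{1/2}\gtrsim n^{-1/2}$. Therefore
\[
\Lambda_n\lesssim\eps h^{m+1/2}\asymp\rho,\qquad\rho=\eps^{(4m+4)/(2m+3)}.
\]

We next smooth $g$. There is an orthonormal basis $(e_k)$ of $L^2[0,1]$ that is orthogonal in $H^{m+1}[0,1]$, with norms $a_k^{m+1}\geq1$ in that space. The space $H^1[0,1]$ is the interpolation space of index $1/(m+1)$ between $L^2$ and $H^{m+1}$ (Lions and Magenes, 1972, Chapter 1). Its squared norm is therefore equivalent to $\sum a_k^2c_k^2$, where $c_k$ are the coefficients. Equivalences of Hilbert norms pass to tensor products. For $g$ in the unit ball of $H^1$, let $g_\tau$ keep those terms of the tensor expansion for which $\prod_ja_{k_j}\leq1/\tau$. Then
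\[
\|g-g_\tau\|\lesssim\tau,\qquad\|g_\tau\|_{H^{m+1}}\lesssim\tau^{-m},\qquad\|g_\tau\|_{H^1}\lesssim1.
\]
Take $\tau=(\rho/\eps)^{1/(m+1)}\to0$. Apply Lemma \ref{kkt}(i) to $g_\tau$, and apply (\ref{basic}) and equicontinuity to $g-g_\tau\in\Q^0(K)$. Uniformly in $g$,
\[
|P_nS_g(Q_n)|\lesssim\rho\tau^{-m}+\eps\tau+o_P(n^{-1/2})=2\eps\tau+o_P(n^{-1/2}).
\]
Up to logarithms, $\eps\tau=n^{-\alpha}$ with
\[
\alpha=\frac{2m^2+7m+4}{(2m+3)^2}=\frac12+\frac{2m-1}{2(2m+3)^2}>\frac12.
\]
Also $\rho\leq\eps\tau$ and $\eps=o(n^{-1/4})$. Now (\ref{expansion}) completes the proof. $\Box$

{\bf Proof of Theorem \ref{thmain}:} By Lemma \ref{cv}(ii), it suffices to work on the finitely many events $\{m_n=m\}$ with $m$ admissible. On each of them $\|Q_n-Q_0\|\lesssim\eps_m$. For $m\geq1$, the proof of Theorem \ref{thscore} applies on this event.

On $\{m_n=0\}$ the selected training fits have error $\lesssim\eps_{m_0}\leq\eps_1$. Apply Lemma \ref{edge} to one of them with $h=K\eps_1^{2/3}$. That fit is nonzero, so Lemma \ref{kkt}(ii) gives
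\[
\lambda_n\lesssim\eps_1^{4/3}+o_P(n^{-1/2})=o_P(n^{-1/2}),
\]
because $\eps_1^{4/3}$ equals $n^{-8/15}$ up to logarithms. For the full sample fit, Lemma \ref{kkt}(ii) and (iii) give $\Lambda_n\lesssim\lambda_n+\eps_0^2$. Lemma \ref{reduction} applies, since the unit ball of $H^1$ lies in some $\Q^0(K)$. $\Box$

{\bf Proof of Corollary \ref{knots}:} We use the sampling construction of van der Laan (2023) and Munch et al.\ (2024). A function $f\in H^{m+1}$ is a polynomial plus a finite sum of integrals $\int\phi_u\gamma(u)\,du$. In each of them $u$ is the knot vector in a set $s$ of coordinates, and $\|\gamma\|_{L^2}\lesssim\|f\|_{H^{m+1}}$. Let $p_s$ be the density of $X_s$. Define $f^\sharp$ by replacing each integral with $n^{-1}\sum_l\phi_{X_{l,s}}\gamma(X_{l,s})/p_s(X_{l,s})$. Computing means and variances shows that
\[
\|f^\sharp-f\|+|N_m(f^\sharp)-N_m(f)|=O_P(n^{-1/2}\|f\|_{H^{m+1}})
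\]
for nonrandom $f$, which may depend on $n$.

In the proof of Lemma \ref{cv}(ii), use the feasible competitor $Q_0^\sharp$ in place of $Q_0$, and use Lemma \ref{emp} in place of Bernstein's inequality. With order zero, Lemma \ref{emp} shows that the selected fits are consistent, so $m_n$ is admissible. With order $m_n$, it then gives training errors $\lesssim\eps_{m_n}$. By Lemma \ref{cv}(i), $\|Q_n-Q_0\|\lesssim\eps_{m_n}$.

Lemmas \ref{kkt} and \ref{edge} hold for the available basis functions and their span. So on $\{m_n=m\}$ we again have $\Lambda_n\lesssim\rho$, and hence $|P_nS_{g_\tau^\sharp}(Q_n)|\lesssim\rho\tau^{-m}$. The function $\tau^m(g_\tau-g_\tau^\sharp)$ has $N_m$-norm $\lesssim1$ and $\|\cdot\|$-norm $\lesssim\eps_m$. By (\ref{basic}) and Lemma \ref{emp}, its empirical score is $\lesssim\eps_m^2\leq\rho$. Thus $|P_nS_{g_\tau}(Q_n)|\lesssim\rho\tau^{-m}$, and the rest of the proof of Theorem \ref{thscore} is unchanged. $\Box$

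\section{Proof of Theorem \ref{thzero}}
By Lemma \ref{cv}, $\|Q_n-Q_0\|\leq\eps$ with probability tending to one, where $\eps=K\eps_0$. By Lemma \ref{reduction}, it suffices to show that $\Lambda_n\lesssim\eps^\alpha+o_P(n^{-1/2})$ for some $\alpha>3/2$.

{\bf Case (a):} The difference argument that follows the definition of $(E_m)$ gives $D_0(h)\gtrsim h^{(3+a)/2}$. Also $W(h)\lesssim h^{1+a}$. Lemma \ref{edge} with $h=K\eps^{2/(3+a)}$ gives $\alpha=(4+2a)/(3+a)$, which exceeds $3/2$ when $a>1$.

{\bf Case (c):} Let $D(f;h)$ be the distance that defines $D_0(h)$, computed for a function $f$ with $j=1$ and $w=1$. It is a seminorm in $f$. For $\xi=(1-x_1)^{1/4}$ we have $D(\xi;h)=ch^{3/4}$. The set of $t$ with $D(Q+t\xi;2^{-k})\leq k^{-2}D(\xi;2^{-k})$ has diameter at most $2k^{-2}$. By the Borel--Cantelli lemma, for almost every $t$ we have $D_0(h)\gtrsim h^{3/4}/\log^2(1/h)$ at all small dyadic $h$. Lemma \ref{edge} with a dyadic $h\asymp\eps^{5/4}$ gives $\alpha=13/8$.

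{\bf Case (b):} We first pass to the noiseless problem. Let $Q^*$ minimize $P_0L+\Lambda_nN_0$ over $\Q^0(C_0^u)$, with measure $\beta^*$ and maximal $P_0$-score $\Lambda$. By Lemmas \ref{kkt}(i) and \ref{cv}(i), $\|Q^*-Q_0\|\lesssim\eps$. Then $Q^*\neq0$, so $\Lambda_n\leq\Lambda$, and it suffices to bound $\Lambda$. Put
\[
r=\{b'(Q_0)-b'(Q^*)\}w,\qquad U(u)=\int I(x\geq u)r(x)\,dx,\quad u\in(0,1)^d.
\]
Then $\|r\|_{L^2(dx)}+\|U\|_{H^1}\lesssim\eps$. By Lemma \ref{kkt}(i), $|U|\leq\Lambda$, and $U=\Lambda\sign\beta^*$ almost everywhere for the part of $\beta^*$ on $(0,1)^d$.

{\em Step 1: $U$ is close to $\Lambda\sign q$.} Work in a small ball around $x^0$ on which all $|\partial_jq|\geq c_0>0$ and $w\geq c_0$. Let $0\leq\chi\leq1$ be smooth, supported in this ball, and equal to one near $x^0$. Let $\omega:\mathbb R\to[-1,1]$ be smooth, with $\omega(z)=\sign z$ for $|z|\geq1$. Put
\[
h=\eps^{2/(2d+3)},\qquad G=\omega(q/h),\qquad\psi=\chi(\Lambda G-U).
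\]
The set $\{|q|\leq h\}$ has measure $O(h)$ in the ball, so $\|\psi\|_{H^1}\lesssim\Lambda h^{1/2-d}+\eps$. Since $|G|\leq1$, we have $\int\psi\,d\beta^*\leq0$. Integration by parts now gives
\[
\int\psi q\,dx\leq\Big|\int(\partial_1\cdots\partial_d\psi)(Q_0-Q^*)\,dx\Big|\lesssim\eps\Lambda h^{1/2-d}+\eps^2=\Lambda h^2+\eps^2.
\]
Moreover, $\int\chi(|q|-Gq)\,dx\lesssim h^2$. Therefore
\begin{equation}\label{close}
\int\chi|q|\,|\Lambda\sign q-U|\,dx=\int\chi(\Lambda|q|-Uq)\,dx\lesssim\Lambda h^2+\eps^2.
\end{equation}

{\em Step 2: A mixed difference of $U$ is large.} Let $H=Mh$, where $M$ is a large constant. The implied constants below do not depend on $M$. Let $\Omega$ be the set of $x$ in a fixed small ball around $x^0$ with $c_0H/3\leq q(x)\leq2c_0H/3$. Its measure is of order $H$.

For $x\in\Omega$ and $J\subset\{1,\ldots,d\}$, obtain $x_J$ by moving each coordinate $j\in J$ by $-H\sign(\partial_jq)$. These points are the vertices of a box $B(x)$ on which $\chi=1$. For $J\neq\emptyset$ we have $q(x_J)\leq-c_0H/3$. Hence $\sum_J(-1)^{|J|}\sign q(x_J)=2$, while $\sum_J(-1)^{|J|}U(x_J)=\pm\int_{B(x)}r$. It follows that
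\[
2\Lambda\leq\int_{B(x)}|r|+\sum_J|\Lambda\sign q(x_J)-U(x_J)|.
\]
Integrate this over $\Omega$. All boxes lie in a layer of measure $O(H)$, so the first term contributes at most $KH^d\cdot H^{1/2}\eps$. Since $|q(x_J)|\geq c_0H/3$, the second term is controlled by (\ref{close}). We obtain
\[
\Lambda H\lesssim\eps H^{d+1/2}+(\Lambda h^2+\eps^2)/H.
\]
For large $M$, the term $\Lambda h^2/H=\Lambda H/M^2$ is absorbed in the left side. With $M$ now fixed,
\[
\Lambda\lesssim\eps h^{d-1/2}+\eps^2/h^2=2\eps^{(4d+2)/(2d+3)}.
\]
For $d\geq3$ the exponent is at least $14/9>3/2$. $\Box$

\section{Proof of Theorem \ref{thone}}
Fix a fold, and write $P=P^0_{n,v}$, $P^1=P^1_{n,v}$, $N=N_0$ and $\zeta=Y-Q_0(X)$. Let $Q_\lambda$ be the penalized training fit without the bound $C_0^u$, and put $e_\lambda=Q_\lambda-Q_0$. By Lemma \ref{kkt}, with probability tending to one, the bounded fit equals $Q_\lambda$ for all $\lambda\geq n^{-3/5}$. For smaller $\lambda$ it equals $Q_{\lambda'}$ for some $\lambda'\leq n^{-3/5}$.

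\subsection{The lasso path}
The path $\lambda\mapsto Q_\lambda$ is continuous and piecewise linear. On a linear piece, let $u_1<\cdots<u_l$ be the active knots and $s_k$ their signs. Put $u_{l+1}=1$, $s_{l+1}=0$, and
\[
B_k=[u_k,u_{k+1}),\qquad p_k=P(B_k),\qquad c_k=s_k-s_{k+1}.
\]
The score equations give $P\{(Y-Q_\lambda)I_{B_k}\}=\lambda c_k$. Hence
\[
\frac{d}{d\lambda}Q_\lambda=-\gamma_\lambda,\qquad\gamma_\lambda=\sum_k\frac{c_k}{p_k}I_{B_k}.
\]
The jump of $\gamma_\lambda$ at $u_k$ is zero or has sign $s_k$. So as $\lambda$ decreases, every coefficient keeps its sign and does not shrink. This is the known fusion property of the path (Friedman et al., 2007). Also, $P\{\gamma_\lambda I(X\geq u)\}$ lies in $[-1,1]$ and equals $s_k$ at $u=u_k$. Therefore
\begin{equation}\label{path}
P(\gamma_\lambda e_{\lambda'})\geq E_{\lambda'}\equiv N(Q_{\lambda'})-N(Q_0)\qquad\mbox{for all }\lambda'\geq\lambda.
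\end{equation}

\subsection{Proof of (i)}
Fix $\delta>0$. We claim that, with probability tending to one, the selected training fit has a block of length at most $\delta$ with $c_k\neq0$. This fit is consistent by Lemma \ref{cv}. If $1\in T^+\cup T^-$, then $Q_0$ is not constant on $(1-\delta,1)$. The fit then has a knot there, and its last block qualifies. Otherwise, take a relatively open interval of length $\delta$ around a point of $T^+\cap T^-$. The functions whose measure has one sign on this interval form an $L^2$-closed set that excludes $Q_0$. So the fit has knots of both signs there, and two consecutive ones have opposite signs. By the fusion property, such a block also exists at every smaller $\lambda$.

The derivative in $\lambda$ of the validation risk is
\[
P^1\{(Y-Q_\lambda)\gamma_\lambda\}=\sum_k\frac{c_k}{p_k}(\lambda c_k+Z_k),\qquad Z_k=(P^1-P)\{(Y-Q_\lambda)I_{B_k}\}.
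\]
Fix $t,\eta>0$. The fit is bounded and constant on each $B_k$, and intervals form a Donsker class. So there are $\delta_0$ and $K$ such that, with probability at least $1-\eta$ for large $n$, all $|Z_k|\leq Kn^{-1/2}$, and $|Z_k|\leq tn^{-1/2}/2$ whenever $p_k\leq\delta_0$.

Let $tn^{-1/2}\leq\lambda\leq\lambda_n$. Each block with $p_k\leq\delta_0$ and $c_k\neq0$ contributes at least $\lambda/(2p_k)$. There are at most $1/\delta_0$ blocks with $p_k>\delta_0$. The short block has $p_k\leq2\delta$, so the derivative is at least
\[
n^{-1/2}\{t/(4\delta)-2K/\delta_0^2\},
\]
which is positive for small $\delta$. This holds in each fold. If $\lambda_n\geq2tn^{-1/2}$, then $\lambda_n/2$ would have a smaller cross-validated risk than $\lambda_n$, which is impossible. Thus $\lambda_n=o_P(n^{-1/2})$. Lemma \ref{kkt} gives $\Lambda_n\lesssim\lambda_n+\eps_0^2$, and Lemma \ref{reduction} applies. $\Box$

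\subsection{Proof of (ii)}
Choose a smooth $G$ with $|G|\leq1$ that equals $\pm1$ on $T^\pm$ and vanishes on an interval $I_0=[1-\delta,1]$. The function $Q_0$ is constant on $I_0$. For any $Q$ with measure $\beta$,
\begin{equation}\label{source}
N(Q)-N(Q_0)\geq-\int G'(Q-Q_0)\,dx+|\beta|(I_0).
\end{equation}
Let $\lambda_1$ be the grid point in $[n^{-1/2},2n^{-1/2})$. For a grid point $\lambda\leq\lambda_1$, put $t=\max(n^{1/2}\lambda,n^{-1/10})$. From now on $Q_\lambda$ denotes the library fit, which is a point of the path with penalty at most $tn^{-1/2}$. Comparing its objective with that of $Q_0$, and using (\ref{source}) and Lemma \ref{emp}, gives $\|e_\lambda\|\lesssim\eps_0$. We show that each fold prefers $\lambda_1$ to every $\lambda$ with $t\leq t_0$, with probability close to one when $t_0$ is small.

{\em Step 1: The norm of the fit.} By (\ref{path}), with continuity used at the break points of the path,
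\[
E_\lambda\leq\sum_k\frac{c_k}{p_k}\{P(\zeta I_{B_k})-\lambda c_k\}\qquad(\lambda\geq n^{-3/5}).
\]
At $\lambda_1$, equicontinuity shows, as in (i), that short blocks make no positive contribution. Hence $E_{\lambda_1}\leq O_P(n^{-1/2})$. Hoeffding's inequality, given the covariates, yields $|P(\zeta I_B)|\lesssim\{P(B)\log n/n\}^{1/2}$ for all intervals $B$. A positive term therefore needs $p_k\gtrsim t^2/\log n$, and we get
\begin{equation}\label{excess}
E_\lambda\lesssim n^{-1/2}t^{-3}\log^2n\qquad(n^{-3/5}\leq\lambda\leq\lambda_1).
\end{equation}
For fixed $g$ with $N(g)<\infty$, Lemma \ref{kkt} and the Donsker property give $\int ge_{\lambda_1}dx=O_P(n^{-1/2})$. Apply this to $g=G'$ and $g=I_{I_0}$, and use (\ref{source}). Both the variation and the mean of $e_{\lambda_1}$ on $I_0$ are then $O_P(n^{-1/2})$, so
\begin{equation}\label{flat}
|E_{\lambda_1}|+\sup_{I_0}|e_{\lambda_1}|=O_P(n^{-1/2}).
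\end{equation}

{\em Step 2: Comparison on the training sample.} Put $f_\lambda=Q_\lambda-Q_{\lambda_1}$ and $d_\lambda=Pf_\lambda^2$. The function $f_\lambda$ is the integral of $\gamma_{\lambda'}$ over a subinterval of $[0,\lambda_1]$. By (\ref{path}) and (\ref{flat}), $P(f_\lambda e_{\lambda_1})\geq-O_P(1/n)$ uniformly in $\lambda$. Hence
\begin{equation}\label{train}
P(e_\lambda^2-e_{\lambda_1}^2)\geq d_\lambda-O_P(1/n).
\end{equation}

To bound $d_\lambda$ from below, divide $I_0$ into $J=\lfloor c_1/t^2\rfloor$ equal intervals $I_j$, where $c_1$ is a small constant. With probability tending to one, $P(I_j)\asymp1/J$ for all these partitions. The score equations give
\[
P(f_\lambda I_{I_j})=P(\zeta I_{I_j})-P(e_{\lambda_1}I_{I_j})+O(tn^{-1/2}).
\]
By Bessel's inequality and (\ref{flat}),
\[
d_\lambda^{1/2}\geq c\Big[J\sum_j\{P(\zeta I_{I_j})\}^2\Big]^{1/2}-KtJn^{-1/2}-O_P(n^{-1/2}).
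\]
The sum over $j$ has mean at least $c/n$ and variance at most $K/(n^2J)$. So it exceeds half its mean except with probability $O(t^2)$. For small $c_1$ the first term on the right then dominates the second. The exceptional probabilities sum to $O(t_0^2)+o(1)$ over the grid points with $t\leq t_0$. Thus, for small $t_0$ and with probability close to one,
\begin{equation}\label{large}
d_\lambda\geq c/(nt^2)\qquad\mbox{whenever }t\leq t_0.
\end{equation}

{\em Step 3: Passing to the true norm.} We claim that, uniformly in $\lambda$,
\begin{equation}\label{transfer}
|(P-P_0)(e_\lambda^2-e_{\lambda_1}^2)|+|(P-P_0)f_\lambda^2|=o_P(1)/(nt^2).
\end{equation}
First let $\lambda\geq n^{-3/5}$. The two functions are $f_\lambda(e_\lambda\pm e_{\lambda_1})$, and the fusion property gives $N(f_\lambda)=E_\lambda-E_{\lambda_1}$. Expand $f_\lambda$ in its basis functions. Lemma \ref{emp} applies to each $g=\phi_i(e_\lambda\pm e_{\lambda_1})$, because $g(X)=S_g(0)-S_g(1)$. With (\ref{excess}) and (\ref{flat}), the left side of (\ref{transfer}) is
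\[
\lesssim N(f_\lambda)\eps_0^2\lesssim(nt^2)^{-1}n^{-1/15}\log^Kn.
\]

Now let $\lambda<n^{-3/5}$, so that $nt^2=n^{4/5}$. By Bernstein's inequality, $|(P-P_0)(B)|\lesssim(|B|\log n/n)^{1/2}+\log n/n$ uniformly over intervals $B$. If $N(f)\leq K$, then the set $A_s=\{|f|>s\}$ is a union of $k(s)$ intervals, where $\int_0^\infty k(s)\,ds\lesssim1$ by the coarea formula. Write $f^2=\int_0^\infty2sI_{A_s}\,ds$ and apply the Cauchy--Schwarz inequality twice:
\[
|(P-P_0)f^2|\lesssim\Big(\frac{\log n}{n}\Big)^{1/2}\int_0^Ks\{k(s)|A_s|\}^{1/2}ds+\frac{\log n}{n}\lesssim\Big(\frac{\log n}{n}\Big)^{1/2}\|f\|+\frac{\log n}{n}.
\]
For $f=e_\lambda$, $e_{\lambda_1}$ or $f_\lambda$, this is $o(n^{-4/5})$. This proves (\ref{transfer}).

{\em Step 4: Validation.} By (\ref{train}), (\ref{large}) and (\ref{transfer}), for small $t_0$ and with probability close to one, the training sample satisfies
\[
\|e_\lambda\|^2-\|e_{\lambda_1}\|^2\geq d_\lambda/2,\qquad\|f_\lambda\|^2\leq2d_\lambda\qquad(t\leq t_0).
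\]
Given such a training sample, the validation risk at $\lambda$ minus that at $\lambda_1$ has mean at least $d_\lambda/4$ and variance at most $Kd_\lambda/n$. By Chebyshev's inequality, it is nonpositive with probability at most $K/(nd_\lambda)\leq Kt^2$. Summing over the grid and over the folds gives
\[
\lim_{t_0\downarrow0}\limsup_{n\to\infty}\Pr(\lambda_n\leq t_0n^{-1/2})=0.
\]
Finally, $Q_n$ is consistent and hence nonzero with probability tending to one, so $\Lambda_n\geq\lambda_n$. The parameter $\int Q^2dx$ has $g=2Q_0$, and Lemma \ref{reduction} shows that its plug-in estimator is not efficient. $\Box$

\end{document}
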